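\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathbb{M}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ball}{\mathbf{b}}
\newcommand{\inj}{\mathrm{r}_{\M}}
\numberwithin{equation}{section}

\title{Kernel Interpolation on Manifolds:\\ A Short Proof that the Lebesgue Constant is Bounded
\thanks{\emph{Mathematics Subject Classification:} 41A05, 41A63, 46E22, 46E35}
\thanks{\emph{Key words:} Lebesgue constant, Sobolev kernel, Riemannian manifold, Caccioppoli inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The aim of this paper is to give a short proof of a theorem of Hangelbroek, Narcowich and Ward: on a compact Riemannian manifold of dimension $d$, interpolation with the reproducing kernel of $W_2^m$, $m>d/2$, has a Lebesgue constant that is bounded in terms of the mesh ratio $\rho$ of the data sites. The proof consists of an energy estimate and the Sobolev embedding theorem, both applied on a single ball centered where the interpolation error is largest. It needs no zeros lemma, no covering argument and no decay of Lagrange functions. It gives the bound $1+C\rho^m$, with no restriction on the mesh norm.

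Exponential decay of the Lagrange functions follows from the same local estimate, as does the corresponding theorem for surface splines and Sobolev splines on $\reals^d$.
\end{abstract}

\section{Introduction}
A standard way to fit data given on a finite subset $\Xi$ of a manifold $\M$ is to choose a positive definite kernel $\kappa$ and to interpolate from the span of the functions $\kappa(\cdot,\xi)$, $\xi\in\Xi$. The interpolant is $I_\Xi f=\sum_{\xi\in\Xi}f(\xi)\chi_\xi$, where the Lagrange function $\chi_\xi$ equals $1$ at $\xi$ and $0$ at the other sites. The sensitivity of this process to errors in the data is measured by the Lebesgue constant
\[
L:=\sup_{p\in\M}\sum_{\xi\in\Xi}|\chi_\xi(p)|.
\]
When $L$ stays bounded as the sites fill up $\M$, interpolation is stable, and its uniform error is within a fixed factor of the best that the span can achieve.

For kernels of finite smoothness and quasi-uniform sites in Euclidean domains, De Marchi and Schaback \cite{DS} proved that $L=\mathcal O(\sqrt{\#\Xi})$. Hangelbroek, Narcowich and Ward \cite[Theorem~4.6]{HNW} obtained a bound independent of $\#\Xi$ for the reproducing kernel $\kappa_{m,\M}$ of the Sobolev space $W_2^m(\M)$ on a compact Riemannian manifold. They showed that, once the mesh norm $h$ is below a certain threshold, $L$ is bounded in terms of $m$, $\M$ and the mesh ratio $\rho$.

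We give a direct proof of their theorem, in the form
\[
L\le 1+C_{m,\M}\,\rho^m\qquad\text{for every } h
\]
(Theorem~\ref{main}). For comparison, following the constants through the proof in \cite{HNW} gives the power $\rho^{m+d/2}$.

\subsection{Methodology}
The proof in \cite{HNW} builds on Matveev's work on $D^m$-splines \cite{Mat}, and has five steps.
\begin{enumerate}
\item Polynomial norming sets and the Bramble--Hilbert lemma give a ``zeros lemma,'' which bounds the low order derivatives of a function with many zeros by those of order $m$.
\item A cutoff argument, together with the zeros lemma on a family of balls covering an annulus, shows that the annulus carries a fixed share of the energy in the tail of $\chi_\xi$.
\item Iteration gives exponential decay of this energy.
\item The zeros lemma converts this to pointwise decay.
\item The pointwise bounds are summed by counting the sites in annuli.
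\end{enumerate}
The later treatments known to us also obtain decay from a zeros lemma and Matveev's iteration. These include \cite{HNW2} for polyharmonic kernels, \cite[Appendix~A]{HNRW} for Euclidean kernels, and \cite{EVH} for intervals.

Our argument does not estimate the Lagrange functions at all. We consider the error $u=f-I_\Xi f$ on a ball of radius $Rh$, where $R$ is a large constant. An energy estimate, valid however the sites are placed, bounds the derivatives of $u$ there in terms of $\|u\|_\infty$ and $f$. By the Sobolev embedding theorem, $u$ is then H\"older continuous on the scale $Rh$. But $u$ has a zero within distance $h$ of the center $p$, so
\[
|u(p)|\le CR^{-1/2}\bigl(\|u\|_\infty+(Rh)^m\|f\|_{C^m}\bigr).
\]
If $p$ is the point where $|u|$ is largest, the first term on the right can be absorbed on the left. Taking for $f$ a sum of bump functions gives the theorem. Thus the density of $\Xi$ is used only to produce \emph{one} zero.

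The ingredients are not new. The observation that multiplying by a cutoff preserves zeros, and so can be played against the variational property of the interpolant, is basic to \cite{Mat} and \cite{HNW}. Our energy estimate is a version of Caccioppoli's inequality from elliptic regularity theory (see \cite{Gia}), proved with the usual test function. Angleitner, Faustmann and Melenk \cite{AFM} use an inequality of this type to study inverses of kernel interpolation matrices. Absorbing a small multiple of the maximum norm is a familiar device in finite element analysis; see Schatz and Wahlbin \cite{SW}. Comparison with bump functions appears in \cite{DS} and \cite[Lemma~4.2]{HNW}. Our contribution is to notice that these tools, combined as above, make the five steps unnecessary.

\subsection{Outline}
Section~\ref{sobolev} defines the kernels and transfers a few Euclidean estimates to small geodesic balls. Section~\ref{error} contains the proof of the main theorem. The last two sections are not needed for that proof. They recover two further results of \cite{HNW}: the decay of the Lagrange functions in Section~\ref{lagrange}, and the Euclidean version of the theorem in Section~\ref{euclid}.

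\subsection{Notation}
Throughout, $\M$ is a compact, connected $C^\infty$ Riemannian manifold without boundary, $d$ is its dimension, and $m>d/2$ is an integer. We write $\mu$ for the Riemannian measure and $\inj>0$ for the injectivity radius, and we set $r_0:=\min(1,\inj/2)$. Open balls are written $\ball(p,r)$ in $\M$ and $B(x,r)$ in $\reals^d$.

The set $\Xi\subset\M$ is finite and has at least two points. Its mesh norm and separation radius are
\[
h:=\max_{p\in\M}\dist(p,\Xi),\qquad
q:=\tfrac12\min_{\xi\ne\zeta\in\Xi}\dist(\xi,\zeta),
\]
and $\rho$ is an upper bound for the mesh ratio $h/q$. A midpoint of a closest pair of sites has distance $q$ from $\Xi$, so $\rho\ge1$. We also set $h_*:=\min(h,r_0)$.

Constants $C$ depend only on $m$ and $\M$, and $A\lesssim B$ means $A\le CB$.

\section{Sobolev Spaces on $\M$}\label{sobolev}
We take for granted the textbook properties of normal coordinates and covariant derivatives, the divergence theorem, and the following case of the Sobolev embedding theorem \cite[Theorem~5.4]{Adams}. Since $m-d/2\ge1/2$, every $U\in W_2^m(B)$, where $B=B(0,1/2)$, is continuous on $\overline B$ and satisfies
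\begin{equation}\label{embedding}
|U(x)|+\frac{|U(x)-U(y)|}{|x-y|^{1/2}}\le C_{m,d}\|U\|_{W_2^m(B)},\qquad x\ne y\in\overline B.
\end{equation}

\subsection{The kernels $\kappa_{m,\M}$}
Let $\nabla^ku$ be the $k$th covariant derivative of $u$, and let $\langle\cdot,\cdot\rangle$ and $|\cdot|$ be the inner product and norm that the metric induces on tensors. As in \cite{Aub,HNW}, the Hilbert space $W_2^m(\M)$ has the inner product
\[
\langle u,v\rangle_m:=\sum_{k=0}^m\int_\M\langle\nabla^ku,\nabla^kv\rangle\dif\mu .
\]
Its norm is $\|u\|_m$, and $\|u\|_{m,\Omega}$ is the same expression with the integrals taken over $\Omega$. We also put $\|u\|_{C^m}:=\max_{k\le m}\sup_\M|\nabla^ku|$.

Applying (\ref{embedding}) in finitely many charts gives $\|u\|_\infty\lesssim\|u\|_m$. Hence $W_2^m(\M)$ has a reproducing kernel $\kappa_{m,\M}$, characterized by $u(p)=\langle u,\kappa_{m,\M}(\cdot,p)\rangle_m$. Let
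\[
S_\Xi:=\operatorname{span}\{\kappa_{m,\M}(\cdot,\xi):\xi\in\Xi\}.
\]
Evaluations at distinct points are linearly independent functionals, so the Gram matrix $(\kappa_{m,\M}(\xi,\zeta))_{\xi,\zeta\in\Xi}$ is invertible. Thus $I_\Xi f$ and $\chi_\xi$ are well defined elements of $S_\Xi$. The only property of the kernel that we will use is immediate from the reproducing formula:
\begin{equation}\label{orth}
\langle s,w\rangle_m=0\quad\text{whenever } s\in S_\Xi,\ w\in W_2^m(\M) \text{ and } w|_\Xi=0 .
\end{equation}
In particular, $\|f-I_\Xi f\|_m\le\|f\|_m$ for $f\in W_2^m(\M)$.

\subsection{Estimates on small balls}
Fix a smooth function $\sigma:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[3/4,\infty)$. For $p\in\M$ and $0<r\le r_0$, define
\[
\eta_{p,r}:=\sigma\bigl(\dist(p,\cdot)/r\bigr).
\]
This function is smooth, equals $1$ on $\ball(p,r/2)$, and has compact support in $\ball(p,r)$. It will serve both as a cutoff and as a bump. The next lemma is a routine change of coordinates (compare \cite[Lemma~3.2]{HNW}).

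\begin{lemma}\label{balls}
Let $p\in\M$ and $0<r\le r_0$. Then
\begin{equation}\label{cutoff}
\mu(\ball(p,r))\lesssim r^d\qquad\text{and}\qquad|\nabla^k\eta_{p,r}|\lesssim r^{-k},\quad 0\le k\le m.
\end{equation}
Moreover, if $u\in W_2^m(\M)$ and $\dist(p,y)\le r/2$, then
\begin{equation}\label{holder}
|u(p)-u(y)|\lesssim\Bigl(\frac{\dist(p,y)}{r}\Bigr)^{1/2}\sum_{k=0}^m r^{k-d/2}\|\nabla^ku\|_{L_2(\ball(p,r/2))}.
\end{equation}
\end{lemma}

\begin{proof}
Use normal coordinates $x$ at $p$, with $|x|\le r_0$, so that the distance to $p$ is $|x|$. The metric coefficients depend smoothly on $x$ and on the orthonormal frame that defines the coordinates, and the bundle of these frames is compact. So the metric is uniformly positive definite and its derivatives of each order are bounded, independently of $p$. In particular, $\mathrm d\mu$ is comparable to $\mathrm dx$.

Each component of $\nabla^ku$ is the corresponding partial derivative of order $k$, plus partial derivatives of lower order with uniformly bounded coefficients. This system is triangular, and therefore
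\[
|\nabla^ku|\lesssim\sum_{|\beta|\le k}|D^\beta u|
\qquad\text{and}\qquad
\sum_{|\beta|=k}|D^\beta u|\lesssim\sum_{j\le k}|\nabla^ju|,\qquad k\le m.
\]
Since $r\le1$, the first inequality applied to $\sigma(|x|/r)$ completes the proof of (\ref{cutoff}). The second shows that the norm of $U(x):=u(rx)$ in $W_2^m(B(0,1/2))$ is at most a constant times the sum in (\ref{holder}). Now apply (\ref{embedding}) to $U$.
\end{proof}

\section{The Interpolation Error}\label{error}
We first bound the derivatives of the error on a ball by the error itself. We then turn this into a pointwise estimate, from which the main theorem follows.

\subsection{A Local Energy Estimate}
The following Caccioppoli inequality makes no assumption on the density or the spacing of $\Xi$.

\begin{lemma}\label{cacc}
Let $\ball=\ball(p,r)$ with $0<r\le r_0$. Suppose that $f\in W_2^m(\M)$, $s\in S_\Xi$, and that $u:=f-s$ vanishes on $\Xi\cap\ball$. Then
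\[
\sum_{k=0}^m r^k\|\nabla^ku\|_{L_2(\ball(p,r/2))}\lesssim\|u\|_{L_2(\ball)}+r^m\|f\|_{m,\ball}.
\]
\end{lemma}

\begin{proof}
Write $\eta=\eta_{p,r}$ and $\|\cdot\|=\|\cdot\|_{L_2(\ball)}$. For $0\le k\le m$, set
\[
N_k:=\|(r\eta)^k\nabla^ku\|,\qquad T_k:=r^m\|f\|_{m,\ball}+N_0+\dots+N_k,
\]
where $N_0=\|u\|$. Since $\eta=1$ on $\ball(p,r/2)$, it suffices to show that $T_m\lesssim T_0$. We will prove that
\begin{equation}\label{chain}
N_k^2\lesssim T_{k-1}T_m,\qquad 1\le k\le m.
\end{equation}
This is enough. Indeed, it gives $T_k^2=(T_{k-1}+N_k)^2\lesssim T_{k-1}T_m$, so $T_m\lesssim T_k$ implies $T_m\lesssim T_{k-1}$. Starting from $k=m$, we reach $T_m\lesssim T_0$ in $m$ steps.

\smallskip
\noindent\textbf{Estimate 1: $k<m$.} Integrating by parts once and using $|\nabla\eta|\lesssim r^{-1}$, we have
\[
\int\eta^{2k}|\nabla^ku|^2\dif\mu\lesssim
\int|\nabla^{k-1}u|\Bigl(\eta^{2k}|\nabla^{k+1}u|+r^{-1}\eta^{2k-1}|\nabla^ku|\Bigr)\dif\mu .
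\]
Multiply by $r^{2k}$ and apply the Cauchy--Schwarz inequality. The result is $N_k^2\lesssim N_{k-1}(N_{k+1}+N_k)\le T_{k-1}T_m$.

\smallskip
\noindent\textbf{Estimate 2: $k=m$.} Let $w:=\eta^{2m}u$, and for $0\le j\le m$ write $\nabla^jw=\eta^{2m}\nabla^ju+E_j$. By (\ref{cutoff}), $|\nabla^\ell(\eta^{2m})|\lesssim r^{-\ell}\eta^{2m-\ell}$ for $\ell\le m$. Since $r\le 1$ and $\eta\le1$, the product rule gives
\[
|E_j|\lesssim\sum_{i<j}r^{i-j}\eta^{2m-j+i}|\nabla^iu|\le r^{-m}\eta^mG,
\qquad G:=\sum_{i<m}(r\eta)^i|\nabla^iu|.
\]
Note that $\|G\|\le T_{m-1}$ and $\|(r\eta)^m\nabla^ju\|\le N_j$. Consequently, $r^m\|w\|_m\lesssim T_m$.

The function $w$ vanishes on all of $\Xi$, so $\langle u,w\rangle_m=\langle f,w\rangle_m$ by (\ref{orth}). That is,
\begin{equation}\label{test}
\sum_{j=0}^m\int\eta^{2m}|\nabla^ju|^2\dif\mu
=\langle f,w\rangle_m-\sum_{j=0}^m\int\langle\nabla^ju,E_j\rangle\dif\mu .
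\end{equation}
Keep only the term $j=m$ on the left, multiply by $r^{2m}$, and apply the Cauchy--Schwarz inequality:
\[
N_m^2\lesssim\bigl(r^m\|f\|_{m,\ball}\bigr)\bigl(r^m\|w\|_m\bigr)+\sum_{j=0}^mN_j\,\|G\|\lesssim T_{m-1}T_m .
\]
This proves (\ref{chain}), and with it the lemma.
\end{proof}

\subsection{Pointwise Bounds}
We now use the fact that every point of $\M$ has a site nearby.

\begin{proposition}\label{half}
There is a constant $R\ge2$, depending only on $m$ and $\M$, with the following property. Let $Rh\le r_0$, $p\in\M$ and $\ball=\ball(p,Rh)$. If $f\in W_2^m(\M)$, $s\in S_\Xi$, and $u:=f-s$ vanishes on $\Xi\cap\ball$, then
\[
|u(p)|\le\tfrac12\|u\|_{L_\infty(\ball)}+\tfrac12(Rh)^{m-d/2}\|f\|_{m,\ball}.
\]
\end{proposition}

\begin{proof}
For the moment, let $R\ge2$ be any number with $r:=Rh\le r_0$. Choose $\xi\in\Xi$ with $\dist(p,\xi)\le h\le r/2$, so that $u(\xi)=0$. By (\ref{holder}), Lemma~\ref{cacc} and the bound $\mu(\ball)\lesssim r^d$,
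\[
|u(p)|=|u(p)-u(\xi)|\le C_1R^{-1/2}\Bigl(\|u\|_{L_\infty(\ball)}+r^{m-d/2}\|f\|_{m,\ball}\Bigr).
\]
Here $C_1\ge1$ depends only on $m$ and $\M$, and not on $R$. Take $R:=4C_1^2$.
\end{proof}

\begin{corollary}\label{errors}
For $f\in C^m(\M)$,
\[
\|f-I_\Xi f\|_\infty\lesssim h_*^m\|f\|_{C^m}
\qquad\text{and}\qquad
\|f-I_\Xi f\|_\infty\lesssim h_*^{m-d/2}\|f\|_m .
\]
\end{corollary}

\begin{proof}
Let $u=f-I_\Xi f$. If $Rh\le r_0$, then $h_*=h$, and we apply Proposition~\ref{half} at a point $p$ where $|u|$ attains its maximum. This gives
\[
\|u\|_\infty\le(Rh)^{m-d/2}\|f\|_{m,\ball(p,Rh)}.
\]
The norm on the right is at most $C(Rh)^{d/2}\|f\|_{C^m}$, and also at most $\|f\|_m$.

If $Rh>r_0$, then $h_*\ge r_0/R$, and it is enough to note that $\|u\|_\infty\lesssim\|u\|_m\le\|f\|_m\lesssim\|f\|_{C^m}$.
\end{proof}

For $D^m$-splines on Euclidean domains, estimates like the first go back to Matveev \cite{Mat,Mat2}. The second is the usual native space estimate \cite[Corollary~3.9]{HNW}; we need it only in Section~\ref{lagrange}.

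\subsection{Bounding the Lebesgue Constant}
It remains to apply the first of these estimates to a sum of bumps.

\begin{theorem}[Lebesgue Constant]\label{main}
Let $\M$ be a compact, connected Riemannian manifold of dimension $d$ without boundary, and let $m>d/2$ be an integer. There is a constant $C$, depending only on $m$ and $\M$, such that for every finite set $\Xi\subset\M$ with $h/q\le\rho$, the Lagrange functions of $\kappa_{m,\M}$ satisfy
\[
L=\sup_{p\in\M}\sum_{\xi\in\Xi}|\chi_\xi(p)|\le1+C\rho^m .
\]
\end{theorem}

\begin{proof}
Fix $p\in\M$. Let $\delta:=h_*/\rho$, so that $\delta\le\min(q,r_0)$, and set
\[
f:=\sum_{\xi\in\Xi}\operatorname{sign}\bigl(\chi_\xi(p)\bigr)\,\eta_{\xi,\delta}.
\]
The balls $\ball(\xi,\delta)$ are disjoint. Hence $f(\xi)=\operatorname{sign}\chi_\xi(p)$ and $\|f\|_\infty\le1$, while $\|f\|_{C^m}\lesssim\delta^{-m}$ by (\ref{cutoff}). Corollary~\ref{errors} now gives
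\[
\sum_{\xi\in\Xi}|\chi_\xi(p)|=I_\Xi f(p)\le1+\|f-I_\Xi f\|_\infty\le1+Ch_*^m\delta^{-m}=1+C\rho^m .\qedhere
\]
\end{proof}

\section{The Lagrange Function}\label{lagrange}
Although decay played no part in the proof, it can be read off from Proposition~\ref{half}. The result is \cite[Proposition~4.5]{HNW}, without the restriction on $h$ and with the decay continuing past the injectivity radius.

\begin{proposition}
Let $\nu:=(\log2)/R$. For all $\xi\in\Xi$ and $p\in\M$,
\[
|\chi_\xi(p)|\lesssim\rho^{m-d/2}\exp\Bigl(-\nu\,\frac{\dist(p,\xi)}{h}\Bigr).
\]
\end{proposition}

\begin{proof}
With $\delta=h_*/\rho$ we have $\chi_\xi=I_\Xi\eta_{\xi,\delta}$, and $\|\eta_{\xi,\delta}\|_m\lesssim\delta^{d/2-m}$ by (\ref{cutoff}). The second estimate in Corollary~\ref{errors} gives $\|\chi_\xi\|_\infty\lesssim\rho^{m-d/2}$. If $Rh>r_0$ we are done, because then $\dist(p,\xi)/h\lesssim1$.

Otherwise, let $A_n$ be the supremum of $|\chi_\xi|$ over the points at distance at least $nRh$ from $\xi$, with $A_n=0$ if there are none. If $\dist(p,\xi)\ge(n+1)Rh$, the ball $\ball(p,Rh)$ consists of such points and does not contain $\xi$. Proposition~\ref{half} with $f=0$ and $s=\chi_\xi$ therefore gives $A_{n+1}\le A_n/2$. Thus $A_n\le2^{-n}\|\chi_\xi\|_\infty$, and we take $n=\lfloor\dist(p,\xi)/(Rh)\rfloor$.
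\end{proof}

\section{Example: Interpolation on $\reals^d$}\label{euclid}
The surface splines and the Sobolev (Mat\'ern) splines on $\reals^d$ are associated with the forms
\[
a(u,v):=\sum_{j=0}^mc_j\int_{\reals^d}\langle\nabla^ju,\nabla^jv\rangle\dif x .
\]
For surface splines, $c_m=1$ and the other $c_j$ vanish. For Sobolev splines, $c_j=\binom mj$. In this section $\Xi\subset\reals^d$ is an infinite set with $q>0$ and $h<\infty$, these being defined by an infimum and a supremum. As usual, $\chi_\xi$ is the function in $W^m_{2,\mathrm{loc}}(\reals^d)$ that minimizes $a(u,u)$ among those equal to $1$ at $\xi$ and $0$ on the rest of $\Xi$. The one new difficulty is that the error need not attain its maximum.

\begin{proposition}
For both families, if $h/q\le\rho$, then
\[
\sup_{p\in\reals^d}\sum_{\xi\in\Xi}|\chi_\xi(p)|\le1+C_{m,d}\,\rho^m .
\]
\end{proposition}

\begin{proof}
Take $r_0=1$. For $f\in C_c^\infty(\reals^d)$, let $s$ be the finite sum $\sum_\xi f(\xi)\chi_\xi$, and let $u=f-s$. It suffices to prove that
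\begin{equation}\label{euclid_error}
|u(p)|\lesssim h_*^m\|f\|_{C^m},\qquad p\in\reals^d,
\end{equation}
since the proof of Theorem~\ref{main} then bounds every finite partial sum of $\sum_\xi|\chi_\xi(p)|$.

By minimality, $a(s,w)=0$ for every $w\in W_2^m(\reals^d)$ that vanishes on $\Xi$. This takes the place of (\ref{orth}). The only effect on the proof of Lemma~\ref{cacc} is to insert the weights $c_j\ge0$, with $c_m=1$, in (\ref{test}). So Proposition~\ref{half} holds as well.

Suppose first that $Rh\le1$. Applying Proposition~\ref{half} $n$ times gives
\begin{equation}\label{iterate}
|u(p)|\le2^{-n}\|u\|_{L_\infty(B(p,nRh))}+Ch^m\|f\|_{C^m},
\end{equation}
with $C$ independent of $n$. For $t\ge1$, Poincar\'e's inequality on $B(0,t)$ implies that
\[
\|v\|_{L_2(B(0,t))}\lesssim t^{1+d/2}\bigl(\|v\|_{L_2(B(0,1))}+\|\nabla v\|_{L_2(B(0,t))}\bigr).
\]
Apply this to the derivatives of $u$ of orders $m-1,\dots,0$ in turn. Since $\nabla^mu\in L_2(\reals^d)$, the norm $\|u\|_{m,B(0,t)}$ grows at most polynomially in $t$. By (\ref{embedding}), so does $\|u\|_{L_\infty(B(0,t))}$. Letting $n\to\infty$ in (\ref{iterate}) proves (\ref{euclid_error}). This settles the case of surface splines, because dilating $\Xi$ changes neither their Lebesgue constant nor the mesh ratio.

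It remains to treat Sobolev splines with $Rh>1$. Here $u\in W_2^m(\reals^d)$, and we use an exponential weight in the manner of Agmon \cite{Agmon}. For $0<\varepsilon\le1$, let
\[
\theta(x):=\exp\bigl(-\varepsilon\sqrt{1+|x-p|^2}\bigr),\qquad
\|v\|_\theta^2:=\sum_{j=0}^m\int\theta\,|\nabla^jv|^2\dif x.
\]
Then $|\nabla^k\theta|\lesssim\varepsilon\theta$ for $1\le k\le m$. Since all $c_j\ge1$ and $\theta u$ vanishes on $\Xi$, the product rule gives
\[
(1-C\varepsilon)\|u\|_\theta^2\le a(u,\theta u)=a(f,\theta u)\lesssim\|f\|_\theta\|u\|_\theta .
\]
Fix $\varepsilon$ with $C\varepsilon\le1/2$. By (\ref{embedding}), $|u(p)|\lesssim\|u\|_\theta\lesssim\|f\|_\theta\lesssim\|f\|_{C^m}$. As $h_*\ge1/R$, this is (\ref{euclid_error}).
\end{proof}

\end{document}
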